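\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\foX}{\mathfrak{X}}
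\newcommand{\bL}{\breve{\Lambda}}
\newcommand{\Xan}{\breve{X}^{\mathrm{an}}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title[Real Lagrangians and quadratic forms]{Real Lagrangians and Quadratic Forms on the Mirror Calabi--Yau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the cohomology of real Lagrangians in torus fibrations with an intrinsic invariant of the mirror, for non-singular Gross--Siebert mirror pairs of any dimension. It is the cohomology of the sheaf of Witt rings on the Berkovich space of the mirror family. The family over $\CC$ gives the mod $2$ cohomology, and the family over $\RR$ gives the integral cohomology. The connecting homomorphism which Arg\"uz--Prince identified with the squaring of divisors is one differential in a spectral sequence. We show that this entire spectral sequence is the one defined on the mirror by the powers of the fundamental ideal.
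\end{abstract}
\maketitle

\tableofcontents

%----------------------------------------------------------------------
\section{Introduction}
\label{sec:intro}
%----------------------------------------------------------------------

According to the Strominger--Yau--Zaslow conjecture \cite{SYZ}, mirror Calabi--Yau $n$-folds $X$ and $\breve X$ carry dual torus fibrations $f$ and $\breve f$ over an integral affine manifold with singularities $B$. Gross \cite{Gro01} realised this picture topologically for $n=3$. In the algebraic version of Gross--Siebert \cite{GS06,GS10,GS11}, which applies in every dimension, $B$ is the dual intersection complex of a toric degeneration of $\breve X$. Negation in the fibres of $f$ is an involution, anti-symplectic in the setting of \cite{CBMS}. Its fixed locus is the \emph{real Lagrangian} $L_\RR$, a branched cover $\pi\colon L_\RR\to B$ of degree $2^n$. We ask which invariant of the mirror corresponds to the cohomology of $L_\RR$.

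Suppose that $n=3$ and that $B$ is a $\ZZ_2$-homology sphere. Casta\~no-Bernard--Matessi \cite{CBM} reduced the computation of $H^\bullet(L_\RR,\ZZ_2)$ to that of a connecting homomorphism $\beta$, and Arg\"uz--Prince \cite{AP1} proved that $\beta$ is the map
\[
H^1(B,R^1\breve f_\star\ZZ_2)\lra H^2(B,R^2\breve f_\star\ZZ_2),\qquad D\longmapsto D^2 .
\]
The involution can be twisted by a mod $2$ divisor class $s$ on the mirror. For the resulting real Lagrangian $L^s_\RR$, Matessi \cite{Mat} obtained the map $D\mapsto D^2+sD$. For patchworked hypersurfaces of any dimension, Matessi--Renaudineau used the mirror to decide connectedness \cite{MR1}, and have since studied the first Betti number \cite{MR2}.

The map $\beta$ belongs to a spectral sequence. A general fibre of $\pi$ is an affine space over $\ZZ_2$, and we let $\shF^p\subset\pi_\star\ZZ_2$ consist of the functions which have degree at most $n-p$ on these fibres. This filtration gives
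\begin{equation}
\label{eq:ss}
E_1^{p,q}=H^q(B,\shF^p/\shF^{p+1})\Longrightarrow H^q(L^s_\RR,\ZZ_2),\qquad d_r\colon E_r^{p,q}\to E_r^{p+r,q+1},
\end{equation}
and $\beta$ is the differential $d_1$ on $E_1^{1,1}$. A formula for $d_1$, even in all bidegrees, does not answer our question. Higher differentials occur already for threefolds if $B$ is not a $\ZZ_2$-homology sphere (Example~\ref{eg:igusa}), and \eqref{eq:ss} does not compute integral cohomology.

We answer the question using quadratic forms. Let $\Xan$ be the Berkovich generic fibre of the mirror degeneration, taken over the Novikov field of a field $k$ of characteristic zero. Let $\bW$ be the sheaf of Witt rings on $\Xan$, let $\bI$ be the ideal of forms of even rank, and let $\bW(s)$ and $\bI^p(s)$ be the twists by $s$. We assume that $B$ is \emph{strongly simple}. This is the combinatorial condition which makes both members of the mirror pair non-singular, and for $n\leq 3$ it is the same as simplicity. The definitions are given in \S\ref{sec:affine}. The following is our main result, proved as Theorem~\ref{thm:main}.

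\begin{theorem}
\label{thm:intro}
Let $B$ be strongly simple, of any dimension, and fix a mirror degeneration over $k[[t]]$. Assume that $k$ is algebraically closed or that the gluing data are trivial. For every twist $s$ and every $q$,
\[
H^q(L^s_\RR,W(k))\cong H^q(\Xan,\bW(s)).
\]
Thus the right-hand side is $H^q(L^s_\RR,\ZZ)$ if $k=\RR$, and $H^q(L^s_\RR,\ZZ_2)$ if $k=\CC$. In the second case the spectral sequence \eqref{eq:ss}, with all of its differentials, is the spectral sequence of the filtration of $\bW(s)$ by the sheaves $\bI^p(s)$.
\end{theorem}

The reason is visible at a focus--focus singularity, where the mirror is given by $x_0x_1=1+y$. Over a nearby smooth point the four sheets of $L_\RR$ correspond to the forms $\langle 1\rangle$, $\langle y\rangle$, $\langle x_1\rangle$ and $\langle x_1y\rangle$. The last two sheets come together at the singularity. On the mirror, neither of the last two forms extends across $x_1=0$. Their sum does extend, because $\langle 1,y\rangle$ represents $1+y$, and so $\langle x_1\rangle\langle 1,y\rangle=\langle x_0\rangle\langle 1,y\rangle$. In higher dimensions Pfister forms play this role.

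The squaring formula lifts from the first page to Witt cohomology, where it describes all the differentials on divisor classes at once. A class $D\in H^1(\Xan,\bI/\bI^2)$ has an Euler class $e(D)\in H^1(\Xan,\bI(D))$, and Proposition~\ref{pro:euler} gives the following.

\begin{corollary}
Let $k=\CC$. The connecting homomorphism $H^1(B,\shF^1/\shF^2)\to H^2(B,\shF^2)$ is the map
\[
H^1(\Xan,\bI/\bI^2)\lra H^2(\Xan,\bI^2(s)),\qquad D\longmapsto e(D+s)\,e(D).
\]
\end{corollary}

Modulo $\bI^3$ this is $D\mapsto D^2+sD$, so for $n=3$ we recover the theorems of Arg\"uz--Prince and Matessi. The sheaf $\bW$ is defined without reference to $B$ or to a fibration, which has two further consequences. First, the integral cohomology of $L_\RR$ depends only on the generic fibre of the real mirror family (Corollary~\ref{cor:invariance}). Second, \eqref{eq:ss} is functorial for morphisms from the mirror to other varieties. We use this in Corollary~\ref{cor:hypersurface} to compute Betti numbers when the mirror is a hypersurface in a smooth toric Fano variety.

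We do not treat mirror pairs with orbifold singularities, which exist for $n\geq 4$. Nor do we decide whether the higher differentials are determined by the topology of the complex manifold $\breve X$ alone.

\subsection*{Related works} The filtration $\shF^\bullet$ is the analogue for torus fibrations of that of Renaudineau--Shaw \cite{RS}, as explained in \cite{Mat}. The integral cohomology of the real Lagrangian in the mirror quintic was studied directly in \cite{AP2}.

In the Zariski topology the spectral sequence of the filtration $\bI^\bullet$ is due to Pardon. Totaro \cite{Tot} showed that its first differential on Chow groups is a Steenrod operation, which squares divisors, and Asok--Fasel \cite{AF} treated twists and Euler classes. This parallel with \cite{AP1} suggested Theorem~\ref{thm:intro}. Jacobson \cite{Jac} relates the cohomology of $\bI^p$, for large $p$, to the real points of the \emph{same} variety, whereas we take $p=0$ and find the real points of the mirror. Sheaves of Galois cohomology groups on Berkovich curves, which enter Lemma~\ref{lem:disc}, were studied by Ducros \cite{Duc}.

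Our proof uses a non-archimedean version of the SYZ fibration. This idea is due to Kontsevich--Soibelman \cite{KS}, and was developed in \cite{NXY,MPS,PS,Yam24}. We need to know the singular fibres explicitly, so we include a construction suited to our purpose in Appendix~\ref{sec:fibration}.

%----------------------------------------------------------------------
\section{From real affine to non-archimedean geometry}
\label{sec:affine}
%----------------------------------------------------------------------

We write $\ZZ_2=\ZZ/2\ZZ$, and fix a field $k$ of characteristic zero. Let $B$ be a closed connected $n$-manifold with a decomposition $\sP$ into embedded lattice polytopes and a complete fan $\Sigma_v$ at each vertex, as in \cite{GS06,GS10}. For cells $\omega\subset\tau$, let $B_{\omega,\tau}$ be the union of the open simplices of the barycentric subdivision whose flags start at $\omega$ and end at $\tau$. These sets form a regular CW decomposition of $B$. Put
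\[
\Delta=\bigcup_{\dim\omega>0,\ \dim\tau<n}B_{\omega,\tau},\qquad \iota\colon B_0=B\setminus\Delta\hookrightarrow B.
\]
The maximal cells and the fans define an integral affine structure on $B_0$. We write $\Lambda$ and $\bL$ for the local systems of integral vectors and covectors, $\bL_2=\bL/2\bL$, and $\Lambda_\tau$ for the tangent lattice of $\tau$. It does no harm that $\Delta$ may contain points with trivial monodromy, since these do not affect $\iota_\star$ of a local system.

We assume that $(B,\sP)$ is positive and simple \cite[Definitions~1.54 and 1.60]{GS06}. Each cell $\tau$ then has \emph{monodromy simplices}
\[
\Xi_1,\dots,\Xi_\ell\subset\Lambda_\tau\otimes\RR,\qquad \breve\Xi_1,\dots,\breve\Xi_\ell\subset\Lambda_\tau^\perp\otimes\RR .
\]
They are lattice simplices of positive dimension, defined up to translation, and $\ell=0$ if $\tau$ is a vertex or a maximal cell. We use the following two properties.
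\begin{itemize}
\item[(S1)] The normal fan of $\tau$ refines that of each $\Xi_i$. Hence a face $\omega\subset\tau$ determines a face $\Xi_i(\omega)\subset\Xi_i$.
\item[(S2)] The local monodromy group of $\bL$ at a point of $B_{\omega,\tau}$ is generated by the maps $m\mapsto m+\langle m,e\rangle\breve e$, where, for some $i$, $e$ is an edge vector of $\Xi_i(\omega)$ and $\breve e$ is an edge vector of $\breve\Xi_i$.
\end{itemize}

\begin{definition}
We call $B$ \emph{strongly simple} if, for every $\tau$, the edge vectors issuing from one vertex of each $\Xi_i$ together form part of a basis of $\Lambda_\tau$, and the same holds for the $\breve\Xi_i$ in $\Lambda_\tau^\perp$.
\end{definition}

We assume this from now on. It is automatic for $n\le 3$, where $\ell\le1$ and the monodromy simplices are elementary of dimension at most two.

Next we recall the toric models of \cite[\S2.1]{GS10}. Let $\Aff(\tau)$ be the group of integral affine functions on $\tau$. Write $\bar m$ for the slope of $m\in\Aff(\tau)$, and $\psi_i(m)=-\min_{\Xi_i}\bar m$. For $S\subset\{1,\dots,\ell\}$ define the monoid
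\[
P_{\tau,S}=\{(m,\alpha)\in\Aff(\tau)\oplus\ZZ^S : m\geq0 \text{ on }\tau,\ \alpha_i\geq\psi_i(m)\text{ for }i\in S\}.
\]
Let $t$ be the monomial with exponent $(1,0)$, and let $w_i$ be the monomial whose exponent is the $i$th basis vector of $\ZZ^S$. For $m\in\Aff(\tau)$ let $\zeta_m\in k[P_{\tau,S}][t^{-1}]$ be the monomial with exponent $(m,(\psi_i(m))_{i\in S})$. The components of $t=0$ are indexed by the vertices $v$ of $\tau$, and the monomial with exponent $(m,\alpha)$ has order $m(v)$ along the component of $v$.

\begin{definition}
\label{def:degeneration}
A \emph{mirror degeneration} is a proper flat formal scheme $\foX$ over $R=k[[t]]$ with the following properties.
\begin{itemize}
\item[(D1)] The central fibre is reduced, and is glued according to $\sP$ from the split toric varieties $X_v$ of the fans $\Sigma_v$. Its torus orbits $O_\tau$ are indexed by the cells, and the open sets $V_\tau=\bigcup_{\omega\subset\tau}O_\omega$ are affine.
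\item[(D2)] On each $O_\tau$ there are Laurent polynomials $f_1,\dots,f_\ell$ with Newton polytopes $\breve\Xi_1,\dots,\breve\Xi_\ell$ such that the following holds over $\bar k$. Let $o\in O_\tau$ be a closed point and $S=\{i: f_i(o)=0\}$. Then a small affine \'etale neighbourhood of $o$ has a smooth morphism over $\bar k[[t]]$ to the $t$-adic completion of $\Spec\bar k[P_{\tau,S}]$, under which the component of $v$ pulls back to $X_v$, and $w_i$ restricts on $O_\tau$ to a unit times $f_i$.
\end{itemize}
We call these morphisms \emph{charts}. A base point in $O_v(k)$ turns each $m\in\bL_v$ into a function $z^m$ on $O_v$. The \emph{gluing data are trivial} if the base points, and charts at the points $O_\sigma$ for the maximal cells $\sigma$, can be chosen so that $(\zeta_m|_{X_v})/z^m$ has value $1$ at $O_\sigma$ whenever $m\geq0$ on $\sigma$ and $m(v)=0$.
\end{definition}

If $(B,\sP)$ is polarised, such families are constructed in \cite[Theorem~1.30]{GS11}, and the family with trivial gluing data is defined over $\QQ$. Condition (D2) says that the family is a divisorial deformation; see \cite[Theorem~2.6 and \S2.2]{GS10}. Batyrev--Borisov mirror pairs provide many examples \cite{Gro05}. For hypersurfaces, $B$ is strongly simple when the two fans involved are unimodular \cite[Proposition~3.5]{Yam18}. Our proofs use only (D1) and (D2).

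Let $K$ be the Novikov field of series $\sum c_it^{\lambda_i}$, with $c_i\in k$ and real $\lambda_i\to\infty$, and let $K^\circ$ be its valuation ring. We write $\Xan$ for the Berkovich generic fibre of $\foX$ over $K$. Since $\foX$ is proper, this is a compact Hausdorff good analytic space.

For a smooth affine $k$-variety $Y$, let $\widehat Y$ be the generic fibre of the $t$-adic completion of $Y\otimes_kK^\circ$. For instance $\widehat{\mathbb A}^1$ is the closed unit disc and $\widehat{\mathbb G}_m$ is the circle $|z|=1$. By infinitesimal lifting, any smooth affine formal $K^\circ$-scheme with special fibre $Y$ has generic fibre isomorphic to $\widehat Y$, compatibly with the reduction maps to $Y$. For $a\geq0$ and $c\geq1$ put
\[
Y_{a,c}=\{x_0x_1\cdots x_a=1+y_1+\dots+y_c\}\subset\mathbb A^{a+1}\times\Gm^c .
\]
The open subset $Y^0_{a,c}=\{x_1\cdots x_a\neq0\}$ is a torus with coordinates $x_1,\dots,x_a,y_1,\dots,y_c$. We prove the following in Appendix~\ref{sec:fibration}.

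\begin{proposition}
\label{pro:fibration}
There are a continuous map $\rho\colon\Xan\to B$ and smooth affine $k$-varieties $Y_{\omega,\tau}$ with the following properties. Let $v\in\omega\subset\tau\subset\sigma$, with $v$ a vertex and $\sigma$ maximal.
\begin{enumerate}
\item The fibre over a point of $B_{\omega,\tau}$ is identified with $\widehat Y_{\omega,\tau}$, by a morphism to $\Xan$ which preserves completed residue fields.
\item Let $a_i=\dim\Xi_i(\omega)$ and $c_i=\dim\breve\Xi_i$. There are coordinates $x_{ij},y_{ij},u_l$ in which
\[
Y_{\omega,\tau}=\prod_iY_{a_i,c_i}\times\Gm^d\ \supset\ Y_{v,\tau}=\prod_iY^0_{a_i,c_i}\times\Gm^d,
\]
and there is an isomorphism $\chi_{v,\tau}\colon k[\bL_v]\to\shO(Y_{v,\tau})$. For $m\in\bL_v$ and $j\geq1$, the exponent of $x_{ij}$ in $\chi_{v,\tau}(m)$ is $\langle m,e_{ij}\rangle$, where the $e_{ij}$ are the edge vectors of $\Xi_i(\omega)$ at $\Xi_i(v)$. Each $y_{ij}$ is a constant times $\chi_{v,\tau}(\breve e_{ij})$, where the $\breve e_{ij}$ are the edge vectors of $\breve\Xi_i$ at a vertex.
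\item Over the closure $C_{v,\sigma}$ of $B_{v,\sigma}$, the subsets $\widehat Y_{v,\tau}$ of the fibres form a closed set $T_{v,\sigma}$ in the affinoid domain $\rho^{-1}(\sigma)$. For each $m\in\bL_v$ there is a quotient $\vartheta_m$ of two functions on $\rho^{-1}(\sigma)$, both without zeros on $T_{v,\sigma}$, which on each fibre of $T_{v,\sigma}$ is a power of $t$ times a lift of $\chi_{v,\tau}(m)$.
\item The torus $Y_{\omega,\sigma}$ is independent of $\omega$. Identifying $\bL_v$ with the dual of $\Lambda_\sigma$, the function $\chi_{v,\sigma}(m)$ is independent of $v$ up to a factor in $k^\times$. This factor is $1$ if the gluing data are trivial.
\end{enumerate}
\end{proposition}

%----------------------------------------------------------------------
\section{The real Lagrangian as a sheaf of group rings}
\label{sec:real}
%----------------------------------------------------------------------

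The fixed locus of negation on $T^\star B_0/\bL$ is the covering of $B_0$ with fibres $\frac12\bL/\bL\cong\bL_2$. A \emph{twist} is a class $s\in H^1(B,\iota_\star\bL_2)$. Translations by points of order two commute with negation, so we may reglue the torus bundle and its involution by a cocycle $(s_{ij})$ representing $s$. The fixed locus becomes the $\bL_2$-torsor $\pi_0\colon L^s_0\to B_0$ of class $s$. Twists record the signs of real gluing data in the sense of \cite{AS}. The twists of \cite{Mat} are the reductions of classes of Lagrangian sections.

\begin{definition}
The \emph{real Lagrangian} $\pi\colon L^s_\RR\to B$ is the completion of $\pi_0$ to a branched covering of $B$, in the sense of Fox \cite{Fox}. We write $L_\RR=L^0_\RR$.
\end{definition}

The last sentence of the next lemma shows that our results apply to the fixed loci studied in \cite{CBM,AP1,Mat}.

\begin{lemma}
\label{lem:pushforward}
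For any abelian group $G$ we have $\pi_\star G=\iota_\star\pi_{0\star}G$ and $H^q(L^s_\RR,G)=H^q(B,\pi_\star G)$. The same holds for any closed $n$-manifold with a continuous map $\pi$ to $B$ which has finite fibres and restricts to $\pi_0$ over $B_0$.
\end{lemma}

\begin{proof}
The second equality holds as $\pi$ is proper with finite fibres. The first holds if every point has a basis of neighbourhoods which meet $L_0^s$ in a non-empty connected set. This is part of the definition of the completion. In the case of a manifold, $\pi^{-1}(\Delta)$ has dimension at most $n-2$, since a closed map with finite fibres does not lower dimension. Such a set has empty interior and disconnects no connected open set \cite[Chapters IV and VI]{HW}.
\end{proof}

For a field $F$ of characteristic zero let $W(F)$ be its Witt ring and $I^p(F)$ the $p$th power of the ideal of forms of even rank, with $I^p(F)=W(F)$ for $p\le0$. Thus $W(\CC)=\ZZ_2$ and $W(\RR)=\ZZ$. We refer to \cite{Lam} for the classical results on quadratic forms.

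For $s=0$ we identify $\pi_{0\star}W(k)$ with the sheaf of group rings
\[
\shA=W(k)[\bL_2],
\]
where $[m]$ is the indicator function of the point $m/2$. Let $\shI$ be the kernel of the map $\shA\to\ZZ_2$ given by the rank on $W(k)$ and by $[m]\mapsto1$. Translation by $m/2$ is multiplication by $[m]$. Hence, for any $s$, the sheaf $\pi_\star W(k)$ is obtained from $\iota_\star\shA$ by regluing with the units $[s_{ij}]$. Regluing $\iota_\star\shI^p$ in the same way defines subsheaves
\[
\pi_\star W(k)=\shF^0\supset\shF^1\supset\shF^2\supset\cdots .
\]

\begin{lemma}
\label{lem:degree}
If $W(k)=\ZZ_2$, then $\shI^p/\shI^{p+1}=\bigwedge^p\bL_2$, and $\shF^p$ consists of the functions of degree at most $n-p$ on the fibres of $\pi_0$.
\end{lemma}

\begin{proof}
Choose a basis $m_1,\dots,m_n$ of a stalk of $\bL_2$, with dual coordinates $\xi_i$. The elements $1+[m_i]$ generate $\shI$ and have square zero. So the products $\prod_{i\in A}(1+[m_i])$ with $|A|\geq p$ form a basis of $\shI^p$. Such a product is the function $\prod_{i\notin A}(1+\xi_i)$, and these functions form a basis of the functions of degree at most $n-p$.
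\end{proof}

\begin{remark}
\label{rem:beta}
Let $n=3$ and $s=0$. Then $\shF^3$ consists of the constants, $\shF^2$ consists of the affine functions, and the indicator function of the origin spans a complement to $\shF^1$. The sequence $0\to R^1f_\star\ZZ_2\to\shF\to R^2f_\star\ZZ_2\to0$ used in \cite[\S4]{AP1} is therefore
\[
0\lra\shF^2/\shF^3\lra\shF^1/\shF^3\lra\shF^1/\shF^2\lra0,
\]
and $\beta$ is the differential $d_1\colon E_1^{1,1}\to E_1^{2,2}$ of \eqref{eq:ss}.
\end{remark}

%----------------------------------------------------------------------
\section{Proof of the Main Theorem}
\label{sec:main}
%----------------------------------------------------------------------

\subsection{The sheaf of Witt rings}

Let $Z$ be a good analytic space over a complete extension of $K$, and write $\sH(x)$ for the completed residue field of a point. All sheaves are taken on the underlying topological space of $Z$.

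\begin{definition}
The \emph{Witt sheaf} $\bW$ is the sheaf of functions $x\mapsto w(x)\in W(\sH(x))$ which are locally given by a diagonal form $\langle g_1,\dots,g_r\rangle$ with invertible analytic entries. We let $\bI$ be the ideal of forms of even rank, and put $\bI^p=\bW$ for $p\le0$ and $\bH^p=\bI^p/\bI^{p+1}$.
\end{definition}

Write $\shO^\times/2$ for the sheaf of units modulo squares. A function $g$ with $|g-1|<1$ is locally a square, and $\shO_{Z,x}$ has dense image in $\sH(x)$. So the stalk of $\shO^\times/2$ is the group of square classes of $\sH(x)$. The Witt ring of a field is the group ring of its square classes modulo the relations $\langle g,-g\rangle=0$ and $\langle g,h\rangle=\langle g+h,gh(g+h)\rangle$. Each relation over $\sH(x)$ lifts to a neighbourhood of $x$ on approximating $g$ and $h$ by germs. It follows that
\[
(\bI^p)_x=I^p(\sH(x)).
\]
In particular $g\mapsto\langle g\rangle-1$ identifies $\shO^\times/2$ with $\bH^1$. For $s\in H^1(Z,\shO^\times/2)$ we obtain $\bW(s)$ and $\bI^p(s)$ by regluing with the units $\langle s_{ij}\rangle$. This does not change the graded pieces $\bH^p$.

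By the formula for the stalks, $\bI^p$ restricts to the sheaf of the same name on an affinoid domain, on a closed subspace, and on a fibre of a morphism. We combine this, without further comment, with base change for continuous maps of compact Hausdorff spaces. Note also that $\langle t^\lambda\rangle=1$ for $\lambda\in\RR$. If $g$ lifts an invertible function on $Y$ to $\widehat Y$, then $\langle g\rangle$ does not depend on the lift.

\subsection{Quadratic forms on the fibres}

\begin{definition}
A \emph{Witt basis} of a $K$-affinoid space $Z$ is a finite set of sections $\eta_\alpha\in H^0(Z,\bI^{d_\alpha})$, with assigned degrees $d_\alpha$, such that
\[
\bigoplus_\alpha I^{p-d_\alpha}(F)\,\eta_\alpha\lra R\Gamma(Z_F,\bI^p)
\]
is a quasi-isomorphism for every $p$ and every complete extension $F$ of $K$.
\end{definition}

If $Z$ and $Z'$ have Witt bases, the products of their elements form a Witt basis of $Z\times Z'$. Indeed, the derived direct image of $\bI^p$ on $Z'_F$ is $\bigoplus_\alpha\bI^{p-d_\alpha}\eta_\alpha$, as one sees on stalks.

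\begin{lemma}
\label{lem:disc}
The disc has the Witt basis $\{1\}$. The circle has the Witt basis $\{1,\langle1,z\rangle\}$, with degrees $0$ and $1$.
\end{lemma}

\begin{proof}
Let $Z$ be the disc or the circle over $F$. It is compact and contractible, of topological dimension at most one \cite[\S3.2, \S4.2]{Ber90}. So constant sheaves are acyclic, and $H^q(Z,-)=0$ for $q\geq2$.

We first show that $H^1(Z,\bI^p)=0$. By Milnor's exact sequence \cite[\S5]{Mil}, the second residue maps at the closed points $x$ of $\mathbb A^1_F$ give a surjection $I^p(F(z))\to\bigoplus_xI^{p-1}(F(x))$. Keep only the closed points which lie in $Z$. Regard the source as a constant sheaf on $Z$ and the target as a direct sum of skyscraper sheaves. This map of sheaves is surjective on stalks and, as $Z$ is compact, on global sections. Hence its kernel $\mathcal R$ satisfies $H^1(Z,\mathcal R)=0$.

A class in $I^p(F(z))$ with vanishing second residue at $x$ is represented by a diagonal form whose entries are units at $x$, and its value there lies in $I^p(F(x))$. Thus evaluation defines a map $\mathcal R\to\bI^p$. It is surjective, because at every point of $Z$ each square class of the completed residue field is represented by a rational function. Since $H^2(Z,-)=0$, we conclude that $H^1(Z,\bI^p)=0$.

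Now let $G^p$ be $I^p(F)$ for the disc and $I^p(F)\oplus I^{p-1}(F)\langle1,z\rangle$ for the circle. The map $G^0\to H^0(Z,\bW)$ has a left inverse $\mu$ which sends $H^0(Z,\bI^p)$ into $G^p$. For the disc, $\mu$ is evaluation at $0$. For the circle, recall that a complete field with value group $\RR$ and residue characteristic zero has the same Witt ring as its residue field. Let $\widetilde F$ be the residue field of $F$. We take $\mu$ to be evaluation at the Gauss point, followed by
\[
W(\widetilde F(z))\lra W(\widetilde F((z)))=W(\widetilde F)\oplus W(\widetilde F)\langle1,z\rangle=G^0 .
\]

Let $\epsilon$ be the projection from the \'etale site of $Z$ to its topological space. The stalk of $R^p\epsilon_\star\ZZ_2$ at $x$ is the Galois cohomology group $H^p(\sH(x),\ZZ_2)$ \cite[\S4.2]{Ber93}. Milnor's conjecture, proved in \cite{Voe,OVV}, states that symbols induce an isomorphism of this group with $I^p/I^{p+1}$. Hence $R^p\epsilon_\star\ZZ_2=\bH^p$. The Leray spectral sequence of $\epsilon$ has two columns, so $H^p_{\mathrm{et}}(Z,\ZZ_2)$ surjects onto $H^0(Z,\bH^p)$. As a module over $H^\bullet(F,\ZZ_2)$, the \'etale cohomology of the disc is generated by $1$, and that of the circle by $1$ and the Kummer class of $-z$ \cite[\S6]{Ber93}. Therefore
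\[
H^0(Z,\bI^p)=G^p+H^0(Z,\bI^{p+1}).
\]
Suppose that $w\in H^0(Z,\bI^p)$ and $\mu(w)=0$. Write $w=g+w'$ accordingly. Then $g=-\mu(w')\in G^{p+1}$, so $w\in H^0(Z,\bI^{p+1})$. By induction every value of $w$ lies in all powers of the fundamental ideal, and so vanishes by the Arason--Pfister theorem. Thus $\mu$ is injective, and $H^0(Z,\bI^p)=G^p$.
\end{proof}

For functions $g_j$ and a set of indices $A$, write $\pf{g_A}=\prod_{j\in A}\langle1,g_j\rangle$ for the Pfister form, and give it degree $|A|$. Put $[c]=\{1,\dots,c\}$. By Lemma~\ref{lem:disc}, if $T$ is a split torus with coordinates $z_j$ and character lattice $M$, then the forms $\pf{z_A}$ are a Witt basis of $\widehat T$. As $\langle1,z\rangle^2=\langle1,1\rangle\langle1,z\rangle$, this means that
\begin{equation}
\label{eq:torus}
R\Gamma(\widehat T_F,\bW)=W(F)[M/2M],
\end{equation}
with $\bI^p$ corresponding to the $p$th power of the kernel of the rank map to $\ZZ_2$. Note that $W(K)=W(k)$.

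\begin{lemma}
\label{lem:pants}
Let $H_c=\{1+y_1+\dots+y_c=0\}\subset\Gm^c$. The forms $\pf{y_C}$ with $C\subsetneq[c]$ are a Witt basis of $\widehat H_c$, and $\pf{y_{[c]}}$ vanishes on $\widehat H_c$.
\end{lemma}

\begin{proof}
At each point the form $\pf{y_{[c]}}$ contains the isotropic form $\langle1,y_1,\dots,y_c\rangle$. An isotropic Pfister form is hyperbolic, which proves the last claim.

Fix $F$ and $p$. For $A\subset[c]$ let $U_A$ be the subset of the closed unit polydisc over $F$ on which $1+\sum y_j=0$ and $|y_j|=1$ for $j\in A$. Then $U_{[c]}=(\widehat H_c)_F$. By the ultrametric inequality the closed sets $U_{\{j\}}$ cover $U_\varnothing$. Hence the total complex of the cube $A\mapsto R\Gamma(U_A,\bI^p)$ is acyclic. This cube receives a map from the cube
\[
A\longmapsto\bigoplus_{C\subset A,\ C\neq[c]}I^{p-|C|}(F)\pf{y_C}.
\]
The total complex of the latter is acyclic too, since each $C$ contributes a constant cube of positive dimension. If $A\neq[c]$, eliminating a variable not in $A$ shows that $U_A$ is a product of circles and discs. So the map is a quasi-isomorphism at each such $A$, by Lemma~\ref{lem:disc}. It is therefore a quasi-isomorphism at $A=[c]$ as well.
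\end{proof}

\begin{proposition}
\label{pro:local}
Restriction of sections of $\bW$ from $\widehat Y_{a,c}$ to $\widehat Y^0_{a,c}$ is injective. The forms
\[
\pf{y_C}\quad(C\subset[c]),\qquad \pf{x_A}\pf{y_{[c]}}\quad(\varnothing\neq A\subset[a]),
\]
of degrees $|C|$ and $|A|+c$, extend to a Witt basis of $\widehat Y_{a,c}$.
\end{proposition}

\begin{proof}
We work over an arbitrary $F$. Let $\gamma\colon\widehat Y_{a,c}\to\widehat{\mathbb G}_m^c$ be the projection, and $\gamma^0$ its restriction to $\widehat Y^0_{a,c}$. Then $R\gamma^0_\star\bI^p=\bigoplus_{A\subset[a]}\bI^{p-|A|}\pf{x_A}$. Fix a point $y$ of the base, and let $h\in\sH(y)$ be the value of $1+\sum y_j$. The fibre of $\gamma$ is the subspace $x_0\cdots x_a=h$ of the closed unit polydisc over $\sH(y)$.

Suppose that $h\neq0$. The functions $-\log|x_j|$, for $j\geq1$, map this fibre onto a simplex, which may be a point. The fibres of this map are products of circles, after rescaling by powers of $t$. So the derived direct image of $\bI^p$ on the simplex is the constant sheaf $\bigoplus_AI^{p-|A|}(\sH(y))\pf{x_A}$. The fibre of $\gamma^0$ is the preimage of a vertex. Thus $R\gamma_\star\bI^p\to R\gamma^0_\star\bI^p$ is an isomorphism at $y$.

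Suppose that $h=0$. The fibre is a union of polydiscs, all of whose intersections are non-empty polydiscs. By Mayer--Vietoris the stalk of $R\gamma_\star\bI^p$ is $I^p(\sH(y))$. It maps isomorphically to the summand $A=\varnothing$.

Hence $R\gamma_\star\bI^p$ is concentrated in degree zero, and there is an exact sequence
\[
0\lra\gamma_\star\bI^p\lra\bigoplus_{A}\bI^{p-|A|}\pf{x_A}\lra\bigoplus_{A\neq\varnothing}\bI^{p-|A|}|_{\widehat H_c}\lra0 .
\]
By \eqref{eq:torus} and Lemma~\ref{lem:pants}, the last two sheaves are acyclic. For $A\neq\varnothing$ the map on global sections is surjective with kernel $I^{p-|A|-c}(F)\pf{x_A}\pf{y_{[c]}}$. The proposition follows.
\end{proof}

\subsection{$R\rho_\star\bW$ is equal to $\pi_\star W(k)$}

\begin{theorem}
\label{thm:main}
Let $B$ be strongly simple and let $\foX$ be a mirror degeneration. Assume that $k$ is algebraically closed or that the gluing data are trivial. Each twist $s$ determines a class in $H^1(\Xan,\shO^\times/2)$, again denoted by $s$, and there are isomorphisms
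\[
R\rho_\star\bI^p(s)\cong\shF^p,\qquad p\geq0,
\]
compatible with the inclusions. In particular $H^q(\Xan,\bW(s))\cong H^q(L^s_\RR,W(k))$.

If $k$ is algebraically closed, these induce an isomorphism of bigraded rings
\begin{equation}
\label{eq:E1}
\bigoplus_{p,q}H^q(\Xan,\bH^p)\cong\bigoplus_{p,q}H^q\big(B,\iota_\star{\textstyle\bigwedge^p}\bL_2\big)=\bigoplus_{p,q}E_1^{p,q},
\end{equation}
and an isomorphism of the spectral sequence of $\bI^\bullet(s)$ with \eqref{eq:ss}.
\end{theorem}

\begin{proof}
We begin with $s=0$. By Propositions~\ref{pro:fibration} and~\ref{pro:local}, every fibre of $\rho$ has a Witt basis. Hence $R^q\rho_\star\bI^p=0$ for $q>0$.

\emph{Step 1: the smooth locus.} Fix a vertex $v$ of a maximal cell $\sigma$. By Proposition~\ref{pro:fibration}(3) and \eqref{eq:torus}, the assignment $[m]\mapsto\langle\vartheta_m\rangle$ identifies the constant sheaf $W(k)[\bL_v/2\bL_v]$ on $C_{v,\sigma}$ with the direct image of $\bW|_{T_{v,\sigma}}$. Restriction to $T_{v,\sigma}$ thus gives a map of sheaves of filtered rings
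\begin{equation}
\label{eq:restriction}
(\rho_\star\bW)|_{C_{v,\sigma}}\lra W(k)[\bL_v/2\bL_v].
\end{equation}
At $b\in B_{\omega,\tau}$ it is restriction from $\widehat Y_{\omega,\tau}$ to $\widehat Y_{v,\tau}$, with $\langle\chi_{v,\tau}(m)\rangle$ identified with $[m]$.

If $b\in B_0$, then $\omega=v$ or $\tau=\sigma$. In both cases $Y_{\omega,\tau}=Y_{v,\tau}$, so we obtain a filtered isomorphism $(\rho_\star\bW)_b\cong\shA_b$. It does not depend on $\sigma$. There is a choice of $v$ only when $\tau=\sigma$, and by Proposition~\ref{pro:fibration}(4) and our assumption this choice changes $\chi_{v,\sigma}(m)$ by a square. The sets $C_{v,\sigma}$ form a finite closed cover of $B$. So the maps \eqref{eq:restriction} glue to an isomorphism of rings $(\rho_\star\bW)|_{B_0}\cong\shA$, which takes $\rho_\star\bI^p$ to $\shI^p$. By adjunction we obtain maps
\begin{equation}
\label{eq:comparison}
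\rho_\star\bI^p\lra\iota_\star\shI^p .
\end{equation}

\emph{Step 2: the discriminant locus.} Let $b\in B_{\omega,\tau}$, and choose $v\in\omega$ and $\sigma\supset\tau$. Restriction to nearby points of $B_{v,\sigma}$ identifies $(\iota_\star\shA)_b$ with the invariants of the local monodromy group in $W(k)[\bL_v/2\bL_v]$. Since \eqref{eq:restriction} is a map of sheaves on all of $C_{v,\sigma}$, the stalk of \eqref{eq:comparison} at $b$ is restriction from $\widehat Y_{\omega,\tau}$ to $\widehat Y_{v,\tau}$. By Proposition~\ref{pro:local}, this takes a Witt basis to part of a Witt basis, preserving degrees. So it is injective, and the image of $\bI^p$ is the intersection of $\shI^p$ with the image of $\bW$. It remains to show that the image of $\bW$ contains all invariants.

The invariants form a free $W(k)$-module on the sums over the orbits in $\bL_v/2\bL_v$. For $m\in\bL_v$ let $S(m)$ be the set of $i$ such that $\langle m,e_{ij}\rangle$ is odd for some $j$. By (S2), the orbit of $m$ is the coset of the span of the $\breve e_{ij}$ with $i\in S(m)$. By Proposition~\ref{pro:local}, the image of $\bW$ contains
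\[
\langle\chi_{v,\tau}(m)\rangle\prod_{i\in S(m)}\prod_{j=1}^{c_i}\langle1,y_{ij}\rangle .
\]
This element is supported on the orbit of $m$, and its coefficient at $m$ is $1$. It is invariant, as it lies in the image of \eqref{eq:comparison}. Hence it is the sum over the orbit, and \eqref{eq:comparison} is an isomorphism.

\emph{Step 3: twists.} An element $m\in(\iota_\star\bL_2)_b$ has $S(m)=\varnothing$. So $[m]$ corresponds to $\langle g\rangle$, where $g$ is a constant times a monomial in the invertible coordinates $y_{ij}$ and $u_l$. The map $g\mapsto\langle g\rangle$ embeds $\shO^\times/2$ in the units of $\bW$. We therefore get a homomorphism $\iota_\star\bL_2\to\rho_\star(\shO^\times/2)$, which sends a cocycle $(s_{ij})$ on $B$ to a cocycle on $\Xan$. The sheaves $\bI^p(s)$ and $\shF^p$ are obtained by regluing with $\langle s_{ij}\rangle$ and $[s_{ij}]$, over an open cover of $B$. These units correspond under \eqref{eq:comparison}, so $R\rho_\star\bI^p(s)\cong\shF^p$. The statement on cohomology follows from Lemma~\ref{lem:pushforward}.

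\emph{Step 4: graded pieces.} Let $k$ be algebraically closed. The isomorphism of spectral sequences follows from Step 3 and Lemma~\ref{lem:degree}. To obtain \eqref{eq:E1}, we check that the multiplicative inclusion $\shF^p/\shF^{p+1}\to\iota_\star\bigwedge^p\bL_2$ is onto. Use the classes of $x_{ij}$, $y_{ij}$ and $u_l$, with $j\geq1$, as a basis of $\bL_v/2\bL_v$. The local monodromy group is generated by the maps which send one $x_{ij}$ to $x_{ij}+y_{ij'}$ and fix the other basis vectors. On the exterior algebra such a map, minus the identity, replaces $x_{ij}$ by $y_{ij'}$ and kills the monomials without $x_{ij}$. It sends distinct monomials to distinct monomials or to zero. So the invariants are spanned by the monomials which, for each $i$, contain either no $x_{ij}$ or every $y_{ij'}$. These are the leading terms of the Witt basis of Proposition~\ref{pro:local}.
\end{proof}

\begin{remark}
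The analytic topology cannot be replaced by the Zariski topology. If $B$ is a circle and $k=\CC$, then $L_\RR$ has two components, so $H^0(L_\RR,\ZZ_2)$ has order $4$. The mirror is an elliptic curve over an algebraically closed field, whose algebraic Witt ring has order $8$.
\end{remark}

\begin{corollary}
\label{cor:invariance}
Suppose that mirror degenerations for two strongly simple manifolds $B$ and $B'$ have isomorphic generic fibres over $K$. If $k=\RR$ and both have trivial gluing data, then $H^\bullet(L_\RR,\ZZ)\cong H^\bullet(L'_\RR,\ZZ)$ as graded groups. If $k=\CC$, there is a bijection between the twists on $B$ and on $B'$ under which the spectral sequences \eqref{eq:ss} are isomorphic.
\end{corollary}

\begin{proof}
The filtered sheaf $\bW$ depends only on $\Xan$. For $k=\CC$, the case $p=q=1$ of \eqref{eq:E1} identifies the group of twists with $H^1(\Xan,\shO^\times/2)$.
\end{proof}

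\subsection{Squaring and the higher differentials}

Let $Z$ be a compact Hausdorff good $K$-analytic space and $D\in H^1(Z,\bH^1)$. The \emph{Euler class} $e(D)\in H^1(Z,\bI(D))$ is the image of $1$ under the connecting homomorphism of $0\to\bI(D)\to\bW(D)\to\ZZ_2\to0$. If $D$ is represented by $(g_{ij})$, then $e(D)$ is represented by $(\langle g_{ij}\rangle-1)$. So it reduces to $D$ modulo $\bI^2$.

\begin{proposition}
\label{pro:euler}
The connecting homomorphism $H^1(Z,\bH^1)\to H^2(Z,\bI^2(s))$ sends $D$ to $e(D+s)\,e(D)$. Hence $d_1(D)=D^2+sD$, and $d_1,\dots,d_r$ all vanish on $D$ if and only if $e(D+s)\,e(D)$ vanishes in $H^2(Z,\bI^2(s)/\bI^{r+2}(s))$.
\end{proposition}

\begin{proof}
We write each component of a \v{C}ech cochain in the trivialisation given by its first index. Lift $D$ to the cochain $(\langle g_{ij}\rangle-1)$ with values in $\bI(s)$. On a triple intersection put $x=\langle g_{ij}\rangle$, $y=\langle g_{jl}\rangle$ and $\varsigma=\langle s_{ij}\rangle$. Since $x^2=1$, the coboundary of the lift is
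\[
\varsigma(y-1)-(xy-1)+(x-1)=(\varsigma-x)(y-1)=(\varsigma x-1)\cdot x(y-1).
\]
The right-hand side is the cup product of $e(D+s)$ and $e(D)$, in which $x$ is the change of trivialisation of $\bI(D)$. Finally, $d_1,\dots,d_r$ vanish on $D$ exactly when $D$ lifts to $H^1(Z,\bI(s)/\bI^{r+2}(s))$.
\end{proof}

The same calculation can be made in $\iota_\star\shA$, with $[m]$ in place of $\langle g\rangle$, and there it needs no degeneration. By Remark~\ref{rem:beta} it gives the theorem of \cite{AP1} for all the manifolds $B$ considered there.

The Leibniz rule for cup products shows that $d_1$ is a derivation when $s=0$. Since $d_1(1)=s$ in general, it also shows that twisting by $s$ adds multiplication by $s$ to $d_1$. Now let $\PP_\Sigma$ be a smooth toric Fano variety of dimension $n+1$, with mod $2$ Chow ring $\Ch^\bullet$. For $s\in\Ch^1$ put $\partial_s(x)=\partial x+sx$, where $\partial$ is the derivation of $\Ch^\bullet$ which squares divisors.

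\begin{corollary}
\label{cor:hypersurface}
Let $k=\CC$. Suppose that $\Xan$ is the analytification of an anticanonical hypersurface $\breve X\subset\PP_\Sigma$, whose tropicalisation is dual to a unimodular triangulation of the anticanonical polytope. Let $s$ be the restriction of a class in $\Ch^1$. Then $E_\infty^{p,q}=E_2^{p,q}$ for $2q\leq n$, and for $2q\le n-2$ we have
\[
h^q(L^s_\RR,\ZZ_2)=h^{n-q,q}(\breve X)+\dim H^q(\Ch^\bullet,\partial_s).
\]
\end{corollary}

\begin{proof}
A fibre of the tropicalisation map of $\PP_\Sigma$ has the form $\widehat T$, for a torus with some character lattice $M$. By \eqref{eq:torus}, $R\Gamma(\widehat T,\bH^\bullet)=\bigwedge^\bullet(M/2M)$. If this fibre meets $\Xan$, the intersection has smooth reduction $H_c\times\Gm^d$, where $y_1,\dots,y_c$ correspond to the edges at a vertex of the dual simplex. By Lemma~\ref{lem:pants}, its cohomology is the quotient of $\bigwedge^\bullet(M/2M)$ by the ideal generated by $y_1\wedge\dots\wedge y_c$. Hence the derived direct images of $\bH^p$ are the coefficient sheaves of mod $2$ tropical cohomology. So the $E_1$ pages of $\PP_\Sigma$ and of $\breve X$ are their mod $2$ tropical cohomology rings, compatibly with restriction.

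For $\PP_\Sigma$ this ring is $\Ch^\bullet$, placed on the line $p=q$ \cite{AmP}. Thus $d_1=\partial_s$, and all higher differentials vanish. For $\breve X$ we use \cite[Theorem~1.1, Corollaries~1.4 and 1.9]{ARS}. These show that restriction is bijective for $p+q<n$ and injective for $p+q=n$, and that $\dim E_1^{p,q}=h^{p,q}(\breve X)$. This number vanishes unless $p=q$ or $p+q=n$.

Consider $d_r$ on $E_r^{p,q}$, with $r\geq2$ and $2q\le n$. Its source and target can both be non-zero only if $p=q$ and $2q+r+1=n$. In that case restriction is bijective in bidegrees $(q,q)$ and $(q+1,q+1)$. So every $d_1$-cycle in $E_1^{q,q}$ comes from a $d_1$-cycle on $\PP_\Sigma$, and is a permanent cycle. This proves the first claim. For $2q\le n-2$ the same facts give $E_2^{q,q}=H^q(\Ch^\bullet,\partial_s)$ and $E_2^{n-q,q}=E_1^{n-q,q}$.
\end{proof}

\begin{example}
Let $\breve X\subset\PP^{n+1}$ have degree $n+2$, and let $s=0$. The hyperplane class satisfies $\partial H^q=qH^{q+1}$. Hence $L_\RR$ has two components, and $h^q(L_\RR,\ZZ_2)=h^{n-q,q}(\breve X)$ for $0<2q\le n-2$. For the real Lagrangian in the mirror of the sextic fourfold we obtain $h^1(L_\RR,\ZZ_2)=426$.
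\end{example}

\begin{example}
\label{eg:igusa}
Let $B=T^3/\ZZ_2^2$ be the flat manifold of Hantzsche and Wendt, decomposed into small cubes. It has no singularities, and the mirror is Igusa's threefold, a free quotient of a product of three Tate curves. The holonomy consists of diagonal matrices, so $\bL_2$ is constant, with basis $m_1,m_2,m_3$. We have $H_1(B,\ZZ)=(\ZZ/4\ZZ)^2$. Thus $H^1(B,\ZZ_2)$ has a basis $\alpha_1,\alpha_2$ with $\alpha_i^2=0$, and Poincar\'e duality then forces $\alpha_1\alpha_2=0$.

Take $s=\alpha_1m_1+\alpha_2m_2$. Then $L^s_\RR$ consists of two copies of $T^3$, so $h^1(L^s_\RR,\ZZ_2)=6$. On the other hand $E_1=H^\bullet(B,\ZZ_2)\otimes\bigwedge^\bullet\ZZ_2^3$, and $d_1$ is multiplication by $s$. The row $q=1$ has dimension $16$. The differential leaving it is zero. The differential entering it has rank $6$, its kernel being the multiples of $m_1\wedge m_2$. So $\sum_p\dim E_2^{p,1}=10$, and some higher differential is non-zero.
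\end{example}

\appendix
%----------------------------------------------------------------------
\section{The fibration of the mirror}
\label{sec:fibration}
%----------------------------------------------------------------------

In this appendix we prove Proposition~\ref{pro:fibration}. We attach a convex polytope in $B$ to each point of $\Xan$, and then choose a point in that polytope.

\subsection{The varieties $Y_{\omega,\tau}$}

Fix a cell $\tau$, and let $A_\tau$ be the ring of functions of $\foX$ on $V_\tau$. Each vertex $v\in\tau$ gives an order of vanishing $\ord_v$ along $X_v$, with $\ord_v(t)=1$. For $m,m'\in\Aff(\tau)$ write $m'>m$ if $m'\geq m$ on $\tau$ and $m'\neq m$. Define
\begin{gather*}
J_m=\{g\in A_\tau[t^{-1}]:\ord_v(g)\geq m(v)\text{ for all vertices }v\in\tau\},\\
J_{>m}=\sum_{m'>m}J_{m'},\qquad N_m=J_m/J_{>m}.
\end{gather*}
Up to a power of $t$, the module $J_m$ is an intersection of symbolic powers of the ideals of the $X_v$. Its formation therefore commutes with smooth morphisms and with extension of $k$. So we may compute in charts, and conclude by faithfully flat descent. In a chart at a point of $O_\tau$, the module $J_m$ is generated by the $\zeta_{m'}$ with $m'\geq m$. On $V_\omega$, for a face $\omega\subset\tau$, it restricts to $J_{m|_\omega}$.

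It follows that $J_0=A_\tau$, that $J_{>0}$ is the ideal of $O_\tau$, and that $N_m$ is a line bundle on $O_\tau$, generated in a chart by $\zeta_m$. It is trivial, since $O_\tau$ is a split torus. Multiplication by $t$ identifies $N_m$ with $N_{m+1}$, so $N_m$ depends only on the slope $\bar m$. We put
\[
Y_\tau=\Spec\bigoplus_{\bar m}N_m .
\]

To find coordinates, fix a vertex $v\in\tau$ and translate each $\Xi_i$ so that $\Xi_i(v)=0$. Call its vertices $e_{i0}=0,e_{i1},e_{i2},\dots$. Extend the $e_{ij}$ with $j\geq1$ to a basis of $\Lambda_\tau$, and let $m_{ij},m_l$ be the dual basis, viewed as affine functions vanishing at $v$. Put $m_{i0}=-\sum_{j\geq1}m_{ij}$. Every $m\in\Aff(\tau)$ can be written uniquely as
\[
m=m(v)+\sum n_{ij}m_{ij}+\sum n_lm_l,\qquad \min_{j\geq0} n_{ij}=0\text{ for each }i,
\]
and here $n_{i0}=\psi_i(m)$. In a chart we therefore have
\begin{equation}
\label{eq:monomials}
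\zeta_m=t^{m(v)}\prod\zeta_{m_{ij}}^{n_{ij}}\prod\zeta_{m_l}^{n_l},\qquad
\prod_{j\geq0}\zeta_{m_{ij}}=\begin{cases}w_i&\text{if }i\in S,\\ 1&\text{if }i\notin S.\end{cases}
\end{equation}
Choose generators $x_{ij}$ of $N_{m_{ij}}$ and $u_l$ of $N_{m_l}$. By \eqref{eq:monomials} and (D2), $\prod_jx_{ij}$ is a unit times $f_i$. After dividing $f_i$ by one of its terms and rescaling $x_{i0}$, we obtain
\begin{equation}
\label{eq:relation}
\prod_{j\geq0}x_{ij}=1+y_{i1}+\dots+y_{ic_i},
\end{equation}
where $y_{ij}$ is a constant times the character $\breve e_{ij}$. By strong simplicity the $y_{ij}$ are part of a system of coordinates on $O_\tau$. By \eqref{eq:monomials}, the monomial $\prod x_{ij}^{n_{ij}}\prod u_l^{n_l}$ generates $N_m$. Hence $Y_\tau$ is the product of the varieties \eqref{eq:relation} and a torus.

For a face $\omega\subset\tau$ let $Y_{\omega,\tau}\subset Y_\tau$ be the open set on which $x_{ij}\neq0$ for all $e_{ij}\notin\Xi_i(\omega)$. It does not depend on our choices, because the divisor $x_{ij}=0$ is the one along which a generator of each $N_m$ has order $\bar m(e_{ij})+\psi_i(m)$. If $v\in\omega$, absorbing the invertible $x_{ij}$ into $x_{i0}$ gives the product decomposition in Proposition~\ref{pro:fibration}(2).

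\subsection{The map $\rho$}

For $x\in\Xan$ let $\nu_x$ be the associated valuation, normalised by $\nu_x(t)=1$. If $x$ reduces to a point of $V_\tau$, define
\[
Q(x)=\{b\in\tau: m(b)\le\nu_x(g)\text{ for all }m\in\Aff(\tau)\text{ and }g\in J_m\}.
\]
This does not depend on $\tau$. Indeed, suppose that $x$ reduces into $V_\omega$, and let $m\geq0$ vanish exactly on $\omega$. Then $J_m$ is the unit ideal on $V_\omega$, so $Q(x)\subset\omega$, and the conditions become those for $\omega$.

After extending $K$, the point $x$ lifts to the generic fibre of a chart. There $Q(x)$ is defined by the inequalities $m(b)\le\nu_x(\zeta_m)$, so that by \eqref{eq:monomials}
\begin{equation}
\label{eq:Q}
Q(x)=\{b\in\tau: m_{ij}(b)\le\nu_x(\zeta_{m_{ij}}),\ m_l(b)=\nu_x(\zeta_{m_l})\text{ for all }i,j,l\}.
\end{equation}

\begin{lemma}
\label{lem:Q}
If $x$ reduces to a point of $O_\tau$, then $Q(x)$ meets $\Int\tau$. The polytope $Q(x)$ depends continuously on $x$ in the Hausdorff metric.
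\end{lemma}

\begin{proof}
Use a chart at a point of $O_\tau$. We have $\nu_x\geq0$ on $P_{\tau,S}$, with strict inequality on all $(m,\alpha)$ with $m>0$. Replace any infinite values $\nu_x(\zeta_{m_{ij}})$ by a large number. As $P_{\tau,S}$ is finitely generated, this gives a linear function $\nu\le\nu_x$ with the same positivity properties. It has the form $\nu(m,\alpha)=m(u)+\sum_{i\in S}\lambda_i\alpha_i$, with $u$ in the affine span of $\tau$ and $\lambda_i\geq0$. Put $\tau'=\tau+\sum\lambda_i\Xi_i$. For every non-constant $m$ with $\min_\tau m=0$ we have
\[
0<\nu(\zeta_m)=m(u)-\min_{\tau'}m .
\]
So $u\in\Int\tau'$. The relative interior of a Minkowski sum is the sum of the relative interiors. Hence $u=b+\sum\lambda_i\delta_i$ with $b\in\Int\tau$ and $\delta_i\in\Xi_i$. Then $\nu(\zeta_m)\geq m(b)$ for all $m$, and so $b\in Q(x)$.

A non-empty polytope defined by a fixed system of linear inequalities depends continuously on their constant terms. In \eqref{eq:Q} these are continuous functions of $x$, whose large values can be truncated because $\tau$ is bounded. So $Q$ is continuous on the generic fibre of each chart. Finitely many of these compact spaces cover $\Xan$, and a continuous surjection of compact Hausdorff spaces is a quotient map.
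\end{proof}

For $b\in\tau$ let $\phi(b)$ be the minimum of $\sum\lambda_v\log\lambda_v$ over all ways of writing $b=\sum\lambda_vv$ as a convex combination of the vertices of $\tau$. This defines a continuous function on $B$ which is strictly convex on each cell. Its derivative at a point of $\partial\tau$, in the direction of an interior point, is $-\infty$. On $\tau$ it is the Legendre transform of $\xi\mapsto\log\sum_ve^{\xi(v)}$. So it is smooth on $\Int\tau$, and $b\mapsto d\phi_b$ is inverse to the moment map $\xi\mapsto\sum e^{\xi(v)}v/\sum e^{\xi(v)}$.

Let $\rho'(x)$ be the unique point of $Q(x)$ at which $\phi$ is minimal. By Lemma~\ref{lem:Q} the map $\rho'\colon\Xan\to B$ is continuous, and $\rho'(x)\in\Int\tau$ if and only if $x$ reduces into $O_\tau$. In particular the preimage of $\sigma$ is the affinoid domain of points which reduce into $V_\sigma$. Let $B'_{\omega,\tau}$ be the set of $b\in\Int\tau$ for which the linear function $d\phi_b$ attains its maximum on $\tau$ exactly along $\omega$.

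\begin{lemma}
There is a homeomorphism $h$ of $B$ which maps each $B'_{\omega,\tau}$ onto $B_{\omega,\tau}$.
\end{lemma}

\begin{proof}
Fix a cell $\tau$ of dimension $d$. The moment map extends to a homeomorphism from the non-negative part of the toric variety of $\tau$ onto $\tau$, and restricts to the moment maps of the faces \cite[\S4.2]{Ful}. For each proper face $\omega$ choose a linear function $\xi_\omega$ which is maximal exactly on $\omega$. Let $\omega_0\subset\dots\subset\omega_d=\tau$ be a complete flag, with barycentres $b_i$. We define two continuous maps $[0,\infty]^d\to\tau$. The first sends $(\lambda_0,\dots,\lambda_{d-1})$ to the image of $\sum\lambda_i\xi_{\omega_i}$ under the extended moment map. The second sends it to $b'_0$, where
\[
b'_d=b_d,\qquad b'_i=(1-e^{-\lambda_i})b_i+e^{-\lambda_i}b'_{i+1}.
\]
Under both maps, $\lambda_i=\infty$ makes the later coordinates and faces irrelevant, and $\lambda_i=0$ makes the face $\omega_i$ irrelevant. As the flag varies, each family of maps covers $\tau$ with no other identifications. This gives a homeomorphism of $\tau$ which matches the two decompositions.

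Hence the sets $B'_{\omega,\tau}$ form a regular CW decomposition of $B$, with the same face poset as the $B_{\omega,\tau}$. An isomorphism of face posets of regular CW complexes is induced by a homeomorphism.
\end{proof}

We set $\rho=h\circ\rho'$. It remains to prove the assertions of Proposition~\ref{pro:fibration} for $\rho'$ and the sets $B'_{\omega,\tau}$.

\subsection{The fibres}

Fix $b\in B'_{\omega,\tau}$, and consider the algebra
\[
A_b=\sum_{m\in\Aff(\tau)}t^{-m(b)}K^\circ J_m\ \subset\ A_\tau\otimes_RK .
\]
If $m>0$ then $m(b)>0$, so the ideal of $O_\tau$ is nilpotent in $A_b/tA_b$. The $t$-adic completion of $A_b$ can therefore be studied in the charts at points of $O_\tau$, and $A_b$ commutes with flat base change. By \eqref{eq:monomials}, the corresponding algebra for the toric model is
\[
K^\circ[\widetilde x_{ij},\widetilde u_l^{\pm1}]\big/\big({\textstyle\prod_j}\widetilde x_{ij}-1: i\notin S\big),\qquad \widetilde x_{ij}=t^{-m_{ij}(b)}\zeta_{m_{ij}},\quad \widetilde u_l=t^{-m_l(b)}\zeta_{m_l}.
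\]
This is smooth over $K^\circ$. Since charts are smooth, the completion of $A_b$ defines a smooth affine formal $K^\circ$-scheme. Its special fibre is $Y_\tau$: the map $\bigoplus_{\bar m} N_m\to A_b\otimes_{K^\circ}k$ given by $g\mapsto t^{-m(b)}g$ is an isomorphism for the toric model, and hence in general.

The points of the generic fibre are the valuations of $A_\tau\otimes_RK$ which are non-negative on $A_b$, that is, the points $x$ reducing into $V_\tau$ with $b\in Q(x)$. We have thus identified this set with $\widehat Y_\tau$. Completed residue fields are preserved, as $A_b[t^{-1}]=A_\tau\otimes_RK$.

A point $x$ of this set satisfies $\rho'(x)=b$ if and only if $d\phi_b\geq0$ on the tangent cone of $Q(x)$ at $b$. Call $(i,j)$ \emph{slack} if the corresponding inequality in \eqref{eq:Q} is strict at $b$. This happens exactly when $x_{ij}$ vanishes at the reduction of $x$ in $Y_\tau$. The tangent cone consists of the vectors $\sum\lambda_{ij}e_{ij}$ with $\sum_{j\geq0}\lambda_{ij}=0$ for each $i$, and with $\lambda_{ij}\le0$ unless $(i,j)$ is slack. It is generated by the vectors $e_{ij}-e_{ij'}$ with $(i,j)$ slack. So $\rho'(x)=b$ if and only if every slack $e_{ij}$ maximises $d\phi_b$ on $\Xi_i$, that is, lies in $\Xi_i(\omega)$. The fibre over $b$ is therefore $\widehat Y_{\omega,\tau}$, which proves (1).

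\subsection{Monomials}

Fix base points in the tori $O_v$, chosen as in Definition~\ref{def:degeneration} if the gluing data are trivial. Let $v\in\tau$ be a vertex, and suppose that $m\in\bL_v$ is non-negative on the cone of $\tau$ in $\Sigma_v$. Then $z^m$ is regular on $X_v\cap V_\tau$. We also view $m$ as a non-negative affine function on $\tau$ which vanishes at $v$.

\begin{lemma}
\label{lem:theta}
Restriction to $X_v\cap V_\tau$ maps $J_m$ onto the ideal $(z^m)$, and induces an isomorphism $N_m\cong(z^m)/z^mJ_{>0}$.
\end{lemma}

\begin{proof}
Consider a chart at a point of $O_{\tau'}$, where $v\in\tau'\subset\tau$. The monomials $\zeta_{m'}$ with $m'(v)>0$ vanish on $X_v$. If $m'\geq m$ on $\tau'$ and $m'(v)=0$, then $\zeta_{m'}=\zeta_m\zeta_{m'-m}$, since by (S1) each $\psi_i$ is additive on functions which are minimal at $v$. So the image of $J_m$ is generated by $\zeta_m$. For an edge of $\tau'$ at $v$ with primitive direction $e$, both $\zeta_m|_{X_v}$ and $z^m$ vanish to order $\langle m,e\rangle$ along the corresponding toric divisor. They have no other zeros in the chart. As $X_v$ is normal, they differ by a unit, which proves the first claim. For $\tau'=\tau$ the same calculation shows that $J_{>m}$ maps into $z^mJ_{>0}$. The induced map is a surjection of line bundles on $O_\tau$, and hence an isomorphism.
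\end{proof}

Let $\chi_{v,\tau}(m)$ be the generator of $N_m$ corresponding to $z^m$. It is multiplicative in $m$. By \eqref{eq:monomials} it equals $\prod_{i}\prod_{j\geq1}x_{ij}^{\langle m,e_{ij}\rangle}$ times a monomial in the $u_l$ and a unit on $O_\tau$. So it is invertible on $Y_{v,\tau}$, and $\chi_{v,\tau}$ extends to a homomorphism $k[\bL_v]\to\shO(Y_{v,\tau})$. Both rings are graded by the dual of $\Lambda_\tau$, and the first has a unit in every degree. In degree zero $\chi_{v,\tau}$ is the isomorphism $k[\Lambda_\tau^\perp]\cong\shO(O_\tau)$. Hence $\chi_{v,\tau}$ is an isomorphism, and (2) follows.

For (3), let $\sigma\ni v$ be maximal. For each $m\in\bL_v$ which is non-negative on $\sigma$, use Lemma~\ref{lem:theta} to choose $\vartheta_m\in J_m\subset A_\sigma$ restricting to $z^m$. If $v\in\tau\subset\sigma$, the class of $\vartheta_m|_{V_\tau}$ in $N_m$ is $\chi_{v,\tau}(m)$. So on the fibre over $b\in\Int\tau$ the function $t^{-m(b)}\vartheta_m$ reduces to $\chi_{v,\tau}(m)$. If $m$ vanishes only at $v$, then $\langle m,e_{ij}\rangle>0$ for all $j\geq1$, and $\chi_{v,\tau}(m)$ is non-zero exactly on $Y_{v,\tau}$. For such an $m$ the set $T_{v,\sigma}$ is cut out, over the closure of $B'_{v,\sigma}$, by the closed condition $\nu_x(\vartheta_m)=m(\rho'(x))$. An arbitrary $m\in\bL_v$ is a difference $m'-m''$ of elements which are non-negative on $\sigma$, and we put $\vartheta_m=\vartheta_{m'}/\vartheta_{m''}$.

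Finally, for a maximal cell we have $\ell=0$, so $Y_{\omega,\sigma}=Y_\sigma$ for all $\omega$. Each $N_m$ is one-dimensional over $k$, and is generated by $\chi_{v,\sigma}(m)$ for every $v$. If the gluing data are trivial, $\chi_{v,\sigma}(m)$ is the class of $\zeta_m$ whenever $m$ is minimal at $v$. Both sides are multiplicative, so this holds for all $m$. This proves (4), and completes the proof of Proposition~\ref{pro:fibration}. \qed

%----------------------------------------------------------------------
\end{document}
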